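\documentclass[a4paper,english]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,mathtools}
\usepackage{enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defeq}{\triangleq}
\newcommand{\N}{\mathbb N}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\ask}{\mathord{?}}
\newcommand{\step}[1]{\xrightarrow{#1}}
\newcommand{\weak}[1]{\xRightarrow{#1}}
\newcommand{\link}[1]{\overset{#1}{\rightsquigarrow}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dead}{\mathord{\dagger}}
\newcommand{\hi}{\hat\imath}
\newcommand{\hj}{\hat\jmath}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}

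\begin{document}

\title{Weak regularity is undecidable\\ for pushdown systems with unobservable moves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-8ex}
\begin{center}
\begin{minipage}{.95\textwidth}
\paragraph{Abstract}
We prove that it is undecidable whether a pushdown process is weakly
bisimilar to some finite-state process. This answers a question listed in
Srba's roadmap of infinite results and raised again by G\"oller and Parys.
The problem is $\Sigma^0_1$-complete already for one-counter nets, for
context-free processes (BPA) whose silent rules only push, and for normed
pushdown processes. It remains undecidable for every equivalence between
branching and weak bisimilarity. The proofs are phrased using the saturation of a system
\emph{along a quotient of its state space}, in the sense of Brengos, Miculan
and Peressotti. We build systems in which identifying two states makes a move
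redundant, which in turn identifies further states. This cascade runs a
counter machine, and it leaves finitely many classes exactly when the machine
halts.
\end{minipage}
\end{center}

\section{Introduction}

One of the first questions to ask about a system with infinitely many states
is whether its behaviour is in fact finite. Stearns showed that this
\emph{regularity problem} is decidable for the languages of deterministic
pushdown automata \cite{stearns}. Its counterpart for strong bisimilarity is
by now well understood. It is decidable for context-free processes
\cite{bcs}, and solvable in polynomial time for one-counter processes
\cite{bgj}. Jan\v{c}ar proved it decidable for all pushdown processes
\cite{jancar20}. G\"oller and Parys then gave an elementary algorithm
\cite{gp20} and proved \textsc{2-ExpTime}-completeness, even when
\emph{deterministic} unobservable moves are allowed \cite{gp23}.

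Much less is known when unobservable moves may branch. The problem, now
called \emph{weak regularity} or \emph{weak bisimulation finiteness}, is
undecidable for Petri nets \cite{je96} and \textsc{ExpTime}-hard for
context-free processes \cite{mayr05}. Its decidability for pushdown and
context-free processes is listed as open in \cite{roadmap}, and the pushdown
case is raised again in \cite{gp23}. Weak bisimilarity of two \emph{given}
pushdown processes is known to be undecidable \cite{srba02,mayr03}, but this
does not settle the matter. Those reductions use processes that read out an
unbounded stack, and such processes already form infinitely many classes. A
reduction to regularity has to make the whole simulation collapse, including
every configuration produced by a wrong guess.

In this paper we show that weak regularity of pushdown processes is
undecidable. We prove this for two small subclasses: one-counter nets, which
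have a unary stack and no zero test, and context-free processes, which have
no control states. The same constructions cover branching bisimilarity and
normed pushdown processes.

We verify quotients using a definition of Brengos, Miculan and Peressotti \cite{bmp}.
They saturate a system along a map $i$ on its states, and call $i$ a weak
behavioural morphism when the result factors through $i$ again. Thus a
quotient is tested against a saturation that depends on that very quotient.
In \cite{bmp} this circularity yields a uniform definition of weak
equivalences. We use a similar circularity to compute. Our systems contain a silently connected
component, the \emph{hub}, which offers infinitely many moves. After
saturation along $i$ the hub contributes a single set $\Gamma_i$ of moves, and
a move belonging to $\Gamma_i$ no longer distinguishes the state that makes
it. A coarser $i$ hides more moves, and hiding more moves permits a coarser
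$i$. We arrange for this feedback to follow the run of a counter machine.

\paragraph{Synopsis}
Section~\ref{sec:prelim} recalls saturation, pushdown systems and the
undecidable problem we reduce from. Section~\ref{sec:hub} introduces hub
systems and characterises their weak bisimilarity. Section~\ref{sec:app}
contains the two reductions and the main result, Theorem~\ref{thm:main}.
Section~\ref{sec:concl} discusses related work and the cases left open.
No knowledge of category theory is needed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Saturation and weak behavioural morphisms}

Let $\Act$ be a finite set of visible actions and let
$\Act_\tau \defeq \Act+\{\tau\}$. A labelled transition system (LTS) is a map
$\alpha\colon X\to\mathcal P(\Act_\tau\times X)$, and $x\step{\sigma}x'$ means
$(\sigma,x')\in\alpha(x)$. We write $\weak{\tau}$ for the reflexive and
transitive closure of $\step{\tau}$. For visible $\sigma$ we write
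$\weak{\sigma}$ for the composite $\weak{\tau}\step{\sigma}\weak{\tau}$.

A symmetric relation $\mathcal R$ on $X$ is a \emph{weak bisimulation}
\cite{milner} if $x\mathrel{\mathcal R}z$ and $x\weak{\sigma}x'$ imply
$z\weak{\sigma}z'$ for some $z'$ with $x'\mathrel{\mathcal R}z'$. It is a
\emph{branching bisimulation} \cite{vgw} if $x\mathrel{\mathcal R}z$ and
$x\step{\sigma}x'$ imply that
\begin{itemize}
\item either $\sigma=\tau$ and $x'\mathrel{\mathcal R}z$,
\item or $z\weak{\tau}z_1\step{\sigma}z'$ with $x\mathrel{\mathcal R}z_1$ and
$x'\mathrel{\mathcal R}z'$.
\end{itemize}
The largest such relations are \emph{weak bisimilarity} $\approx$ and
\emph{branching bisimilarity} $\approx_b$. Both are equivalences, and
${\approx_b}\subseteq{\approx}$.

\begin{definition}[\cite{bmp}]
The \emph{saturation of $\alpha$ along} a map $i\colon X\to Y$ is the least
solution $\alpha^*_i\colon X\to\mathcal P(\Act_\tau\times Y)$ of
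\begin{equation}\label{eq:sat}
\begin{split}
\xi(x)=\{(\tau,i(x))\}
&\cup\{(\sigma,y)\mid x\step{\tau}x',\ (\sigma,y)\in\xi(x')\}\\
&\cup\{(\sigma,y)\mid x\step{\sigma}x',\ (\tau,y)\in\xi(x')\}.
\end{split}
\end{equation}
The map $i$ is a \emph{weak behavioural morphism} if $\alpha^*_i=\beta\circ i$
for some LTS $\beta$ on $Y$, that is, if $\alpha^*_i(x)$ depends only on
$i(x)$.
\end{definition}

Equation~\eqref{eq:sat} is the instance for LTSs of the equation
$\xi=i\vee\xi\circ\alpha$ of \cite{bmp}. Unfolding it gives
\begin{equation}\label{eq:paths}
\alpha^*_i(x)=\{(\sigma,i(x'))\mid x\weak{\sigma}x'\}.
\end{equation}
Hence $i$ is a weak behavioural morphism if and only if its kernel $\ker i$ is
a weak bisimulation.

\subsection{Pushdown systems and regularity}

A \emph{pushdown system} is a finite set of rules $uX\step{\sigma}u'\gamma$,
where $u,u'$ are control states, $X$ is a stack symbol, $\gamma$ is a word of
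stack symbols and $\sigma\in\Act_\tau$. Such a rule induces the transitions
$uX\gamma'\step{\sigma}u'\gamma\gamma'$ for all words $\gamma'$. A
\emph{process} is a system with an initial configuration. It is \emph{normed}
if the stack can be emptied from every reachable configuration.

A \emph{context-free} (or BPA) system is a pushdown system with one control
state, which is omitted from the notation. Its stack symbols are called
variables. A \emph{one-counter net} is a finite set of rules
$u\step{\sigma,\delta}u'$ with $\delta\in\{-1,0,1\}$. Such a rule induces
$(u,k)\step{\sigma}(u',k+\delta)$ whenever $k$ and $k+\delta$ belong to $\N$.
A one-counter net is a Petri net with at most one unbounded place. It is also
a pushdown system, with $(u,k)$ represented as $uI^kZ$.

\begin{definition}
A process is \emph{regular} with respect to an equivalence if its reachable
configurations fall into finitely many classes. It is \emph{weakly regular} if
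it is regular with respect to $\approx$.
\end{definition}

Equivalently, a process is weakly regular if it is weakly bisimilar to a
state of a finite LTS, or if its reachable part has a weak behavioural
morphism into a finite set.

\subsection{Increasing Collatz functions}

\begin{definition}
An \emph{increasing Collatz function} $g$ is given by an integer $P\geq1$, a
set $R\subseteq\{0,\dots,P-1\}$, and integers $q_r\geq P$ and $s_r>r$ for each
$r\in R$. It is the partial function
\[
g(Pk+r)\defeq q_rk+s_r\qquad(k\in\N,\ r\in R).
\]
A number $n\in\N$ is \emph{final} if $g(n)$ is undefined. The \emph{orbit} of
$g$ is the sequence $n_0=0$, $n_{t+1}=g(n_t)$, continued as long as it is
defined. We say that $g$ \emph{halts} if its orbit contains a final number.
\end{definition}

Note that $g(n)>n$ whenever $g(n)$ is defined. The next lemma is the usual
coding of Minsky and Conway \cite{minsky,conway}, with a clock added to make
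the function increasing.

\begin{lemma}\label{lem:collatz}
It is $\Sigma^0_1$-hard to decide whether an increasing Collatz function halts.
\end{lemma}
\begin{proof}
The halting problem for two-counter machines started with empty counters is
$\Sigma^0_1$-hard \cite{minsky}. Take such a machine with instructions
$0,\dots,K-1$, where $0$ is initial. If after $t$ steps it is at instruction
$\ell$ with counters $c_1,c_2$, we represent this by
\[
n=K(v-1)+\ell,\qquad\text{where } v=2^{c_1}3^{c_2}5^t.
\]
The initial configuration is represented by $0$. Put $P=6K$ and write
$v=6k+m$ with $1\leq m\leq 6$. Then $n=Pk+r$ with $r=K(m-1)+\ell<P$. The
residue $r$ determines $\ell$ and $m$, and $m$ determines which counters are
zero.

Let $R$ consist of the residues whose instruction is not a halting one. For
$r\in R$, the next step leads to an instruction $\ell'$ and multiplies $v$ by
some $\rho\in\{10,15,5,\frac52,\frac53\}$, both determined by $r$. The factor
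$\frac52$ occurs only if $2\mid m$, and $\frac53$ only if $3\mid m$. So
$\rho m$ is an integer greater than $m$. It suffices to take $q_r=P\rho$ and
$s_r=K(\rho m-1)+\ell'\geq Km>r$.
\end{proof}

\section{Weak behavioural equivalence via absorption}\label{sec:hub}

In this section we single out a class of systems whose saturation has a
closed form. For these systems weak bisimilarity is governed by a local
condition that does not mention unobservable moves.

\subsection{Hub systems}

Fix a visible action $\ask$. The other visible actions are called
\emph{labels}.

\begin{definition}
A \emph{hub system} is an LTS whose states are partitioned into a non-empty
\emph{hub}, a set of \emph{probes} and a set $S$ of \emph{stable} states, such
that the following hold.
\begin{enumerate}[label=\textnormal{(H\arabic*)},leftmargin=3em]
\item The $\tau$-transitions of hub states stay in the hub, and
$x\weak{\tau}x'$ for all hub states $x,x'$. Every other transition of a hub
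state carries a label and ends in $S$.
\item A probe has exactly two transitions: a $\tau$-transition into the hub,
and a transition that carries a label and ends in $S$.
\item Every transition of a stable state carries $\ask$ and ends in a probe or
in the hub. At least one of them ends in the hub.
\end{enumerate}
Let $\sigma$ be a label. A stable state $x$ has the \emph{link} $(\sigma,x')$
if $x\step{\ask}z\step{\sigma}x'$ for some probe $z$. The pair $(\sigma,x')$
is an \emph{offer} if $z\step{\sigma}x'$ for some hub state $z$.
\end{definition}

A probe whose visible move can also be made by the hub is indistinguishable
from the hub. The corresponding link then leaves no trace, since every stable
state can enter the hub anyway. Whether two moves count as the same depends
on which states have been identified, and this leads to the next definition.

\begin{definition}
For a map $i\colon S\to Y$ and $x\in S$, put
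\begin{align*}
\Gamma_i&\defeq\{(\sigma,i(x'))\mid(\sigma,x')\text{ is an offer}\},\\
\res_i(x)&\defeq\{(\sigma,i(x'))\mid(\sigma,x')\text{ is a link of }x\}
\setminus\Gamma_i .
\end{align*}
We call $\res_i(x)$ the \emph{residual} of $x$. The map $i$ is
\emph{consistent} if $\res_i(x)$ depends only on $i(x)$.
\end{definition}

\subsection{Saturation in hub systems}

We extend $i\colon S\to Y$ to a map $\hi$ from all states to the disjoint union
$Y+(\Act\times Y)+\{\bot\}$. Hub states are sent to $\bot$. A probe with
visible transition $z\step{\sigma}x'$ is sent to $\bot$ if
$(\sigma,i(x'))\in\Gamma_i$, and to $(\sigma,i(x'))$ otherwise.

\begin{lemma}\label{lem:sat}
In a hub system $\alpha$, for every $i\colon S\to Y$ we have
\[
\alpha^*_{\hi}(x)=
\begin{cases}
\{(\tau,\bot)\}\cup\Gamma_i
  &\text{if }\hi(x)=\bot,\\
\{(\tau,\hi(x)),(\tau,\bot),(\sigma,y)\}\cup\Gamma_i
  &\text{if $x$ is a probe and }\hi(x)=(\sigma,y),\\
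\{(\tau,i(x)),(\ask,\bot)\}\cup(\{\ask\}\times\res_i(x))
  &\text{if }x\in S.
\end{cases}
\]
\end{lemma}
\begin{proof}
We use \eqref{eq:paths}. If $x\notin S$, then by (H1) and (H2) the states
silently reachable from $x$ are $x$ itself and all hub states. Their visible
transitions end in stable states, from which no $\tau$-transition is
possible. This gives the first two cases.

If $x\in S$, then $x$ has no $\tau$-transition. Its weak $\ask$-successors are
its probes and all hub states. By definition of $\hi$, the values taken on
these states are $\bot$ and the elements of $\res_i(x)$.
\end{proof}

\subsection{Weak behavioural morphisms via residuals}

\begin{theorem}\label{thm:sound}
A map $i\colon S\to Y$ is consistent if and only if $\hi$ is a weak
behavioural morphism. In this case $\ker\hi$ is a branching bisimulation.
\end{theorem}
\begin{proof}
The first claim is immediate from Lemma~\ref{lem:sat}. For the second, let
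$\hi(x)=\hi(z)$, and call $(\sigma,\hi(x'))$ the image of a transition
$x\step{\sigma}x'$.

If $x$ and $z$ are stable, then the transitions of each have the set of images
$\{\ask\}\times(\{\bot\}\cup\res_i(x))$. If they are probes with value
$(\sigma,y)$, then this set is $\{(\tau,\bot),(\sigma,y)\}$ for each. In both
cases every transition of $x$ is matched by a single transition of $z$.

Finally, let the common value be $\bot$. A $\tau$-transition of $x$ ends in a
state of value $\bot$, so it needs no answer. A visible transition of $x$ has
its image in $\Gamma_i$, so some hub state $z_1$ has a transition with the same
image. We have $z\weak{\tau}z_1$ and $\hi(z_1)=\bot=\hi(x)$, as required.
\end{proof}

\begin{theorem}\label{thm:complete}
The quotient map $j\colon S\to S/{\approx}$ is consistent, and
$\ker\hj={\approx}={\approx_b}$.
\end{theorem}
\begin{proof}
We first show that $\hj$ is constant on $\approx$-classes. Only stable states
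have weak $\ask$-transitions, so no class contains both stable and non-stable
states. On stable states the claim holds by definition of $j$. For
$x\notin S$, consider the set
\[
\{(\sigma,j(x'))\mid x\weak{\sigma}x',\ \sigma\text{ a label}\},
\]
which depends only on the class of $x$. It equals $\Gamma_j$ if
$\hj(x)=\bot$. Otherwise it equals $\Gamma_j\cup\{\hj(x)\}$, with
$\hj(x)\notin\Gamma_j$. Hence it determines $\hj(x)$.

By \eqref{eq:paths}, it follows that $\alpha^*_{\hj}$ is also constant on
$\approx$-classes. So $j$ is consistent by Lemma~\ref{lem:sat}.
Theorem~\ref{thm:sound} now gives
${\approx}\subseteq\ker\hj\subseteq{\approx_b}\subseteq{\approx}$.
\end{proof}

\begin{corollary}\label{cor:finite}
A hub system that has a consistent map with finite image has finitely many
$\approx$-classes.
\end{corollary}
\begin{proof}
If $i$ has finite image then so does $\hi$, and $\ker\hi\subseteq{\approx}$ by
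Theorem~\ref{thm:sound}.
\end{proof}

From now on $j$ denotes the quotient map of Theorem~\ref{thm:complete}. We say
that a pair $(\sigma,x)$ is \emph{absorbed} if $(\sigma,j(x))\in\Gamma_j$.

\begin{remark}\label{rem:horn}
Offers can be read as implications. Suppose that $x'$ has the links of $x$
and one more link $(b,z)$, and that $(a,x')$ is an offer. If $(b,z)$ is
absorbed, then $x'$ and $x$ have the same residual and are therefore
weakly bisimilar. So $(a,x)$ is absorbed as well.
\end{remark}

\section{Applications}\label{sec:app}

Fix an increasing Collatz function $g$, with data $P,R,q_r,s_r$ and orbit
$n_0,n_1,\dots$. We construct from it, effectively, processes that are weakly
regular if and only if $g$ halts. The labels are $a$, $b$ and $c$. No offer
will carry $c$, so a link labelled $c$ always appears in the residual.

\subsection{One-counter nets}\label{sec:ocn}

We represent a number $n$ by a chain of $n$ links labelled $a$. Implications
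as in Remark~\ref{rem:horn} make $(b,n)$ absorbed for each $n$ on the orbit.
If such an $n$ is final, a further implication makes $(a,n)$ absorbed. This
cuts the chain and identifies all numbers above $n$.

\paragraph{The net}
Let $M$ be the maximum of $P$ and all $q_r$ and $s_r$. A \emph{form} is a pair
$\varphi=(q,s)$ with $1\leq q\leq M$ and $0\leq s\leq M$. Its value at
$k\in\N$ is $\varphi(k)\defeq qk+s$. Define a form $\varphi^-$ and an integer
$\delta_\varphi$ by
\[
\varphi^-\defeq(q,s-1),\ \ \delta_\varphi\defeq0\quad\text{if }s>0;
\qquad
\varphi^-\defeq(q,q-1),\ \ \delta_\varphi\defeq-1\quad\text{if }s=0.
\]
Then $k+\delta_\varphi\geq0$ if and only if $\varphi(k)>0$, and in that case
$\varphi^-(k+\delta_\varphi)=\varphi(k)-1$.

The net has a control state $h$, and \emph{stable} control states $o$,
$\infty$, $[\varphi]$ and $[\varphi,\psi]$ for all forms $\varphi,\psi$. Each
stable control state $u$ has the rule $u\step{\ask,0}h$. We write
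$u\link{\sigma,\delta}u'$ for the three rules
\[
u\step{\ask,\delta}z,\qquad z\step{\sigma,0}u',\qquad z\step{\tau,0}h,
\]
where $z$ is a fresh control state. With this abbreviation, the remaining
rules of the stable control states are
\begin{gather*}
\infty\link{c,0}\infty,\qquad
[\varphi]\link{c,\delta_\varphi}\infty,\qquad
[\varphi]\link{a,\delta_\varphi}[\varphi^-],\\
[\varphi,\psi]\link{c,\delta_\varphi}\infty,\qquad
[\varphi,\psi]\link{a,\delta_\varphi}[\varphi^-],\qquad
[\varphi,\psi]\link{b,0}[\psi].
\end{gather*}
The rules of $h$ are the following, where $0\leq r<P$:
\begin{gather*}
h\step{\tau,1}h,\qquad h\step{\tau,-1}h,\qquad
h\step{a,0}\infty,\qquad h\step{b,0}o,\\
h\step{b,0}[(q_r,s_r),(P,r)]\quad(r\in R),\qquad
h\step{a,0}[(P,r),(P,r)]\quad(r\notin R).
\end{gather*}
The configurations form a hub system. Its hub is $\{h\}\times\N$, and its
probes are the configurations with a fresh control state. Let
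$\mathcal N_g$ be the process with initial configuration $(h,0)$.

\paragraph{Types}
We give each stable configuration a \emph{type} in
$\N\cup\{\infty\}\cup\N^2$:
\[
(o,k)\mapsto0,\quad(\infty,k)\mapsto\infty,\quad
([\varphi],k)\mapsto\varphi(k),\quad
([\varphi,\psi],k)\mapsto\langle\varphi(k),\psi(k)\rangle .
\]
When targets are replaced by their types, the links of a configuration depend
only on its own type:
\[
\begin{array}{c|l}
\text{type}&\text{links}\\\hline
0&\text{none}\\
m+1&(c,\infty),\ (a,m)\\
\infty&(c,\infty)\\
\langle m,n\rangle&\text{those of $m$, together with }(b,n).
\end{array}
\]
In the same notation, the offers are
\begin{equation}\label{eq:offers}
(a,\infty),\quad(b,0),\quad
(b,\langle g(n),n\rangle)\ \text{ for $n$ not final},\quad
(a,\langle n,n\rangle)\ \text{ for $n$ final}.
\end{equation}
In particular the type map is consistent. By Theorem~\ref{thm:sound},
configurations of the same type are weakly bisimilar, so we may apply
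$\approx$, $j$ and $\res_j$ directly to types.

\paragraph{Weak regularity}
We treat the halting and the non-halting case in turn.

\begin{lemma}\label{lem:ocn-halt}
If $g$ halts, then $\mathcal N_g$ is weakly regular.
\end{lemma}
\begin{proof}
Let $O$ be the set of numbers on the orbit. Its greatest element $N$ is
final. Define $i$ on types, and hence on stable configurations, by
$i(\infty)\defeq\infty$ and
\[
i(m)\defeq\begin{cases}m&\text{if }m\leq N,\\ \infty&\text{if }m>N,\end{cases}
\qquad
i\langle m,n\rangle\defeq
\begin{cases}i(m)&\text{if }n\in O,\\
\langle i(m),i(n)\rangle&\text{if }n\notin O.\end{cases}
\]
The image of $i$ is finite. We have $i\langle n_{t+1},n_t\rangle=n_{t+1}$ and
$i\langle N,N\rangle=N$. So by \eqref{eq:offers}, the set $\Gamma_i$ contains
$(a,\infty)$, $(a,N)$, and $(b,n)$ for every $n\in O$.

We check that $i$ is consistent. If $m>N$ then $i(m-1)\in\{N,\infty\}$, and
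therefore $\res_i(m)=\{(c,\infty)\}=\res_i(\infty)$. Thus on
$\N\cup\{\infty\}$ the residual depends only on the value of $i$. For a pair we
have
\[
\res_i\langle m,n\rangle=\res_i(m)\cup\bigl(\{(b,i(n))\}\setminus\Gamma_i\bigr).
\]
If $n\in O$ this equals $\res_i(m)$. If $n\notin O$ it depends only on
$\langle i(m),i(n)\rangle$. Hence $i$ is consistent, and
Corollary~\ref{cor:finite} applies.
\end{proof}

\begin{lemma}\label{lem:ocn-run}
If $g$ does not halt, then the following hold for every $n\in\N$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If a type $\theta$ satisfies $\theta\approx n$, then either $\theta=n$,
or $\theta=\langle n,n'\rangle$ and $(b,n')$ is absorbed.
\item If $(b,n)$ is absorbed, then $n$ is on the orbit.
\item The pair $(a,n)$ is not absorbed.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue by induction, assuming all three claims for the numbers below $n$.

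(i) By Theorem~\ref{thm:complete}, $\res_j(\theta)=\res_j(n)$. If $n=0$ this
set is empty. Then $\theta$ has no link labelled $c$, so $\theta$ is $0$ or
some $\langle0,n'\rangle$. If $n>0$, then $(a,j(n-1))\in\res_j(n)$ by (iii) for
$n-1$. So $\theta$ has a link labelled $a$ whose target is weakly bisimilar to
$n-1$. Hence $\theta$ is $m+1$ or $\langle m+1,n'\rangle$ for a number
$m\approx n-1$, and $m=n-1$ by (i) for $n-1$. In either case, if $\theta$ is a
pair then its link $(b,n')$ is absorbed, because no element of $\res_j(n)$ has
label $b$.

(ii) There is an offer $(b,\theta)$ with $\theta\approx n$. By
\eqref{eq:offers} and (i), either $\theta=0=n$, or
$\theta=\langle g(n'),n'\rangle$ with $g(n')=n$ and $(b,n')$ absorbed. In the
first case $n=n_0$. In the second case $n'<n$, so $n'$ is on the orbit by (ii)
for $n'$, and then so is $n$.

(iii) Suppose there is an offer $(a,\theta)$ with $\theta\approx n$. By
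\eqref{eq:offers} and (i), $\theta=\langle n,n\rangle$, where $n$ is final and
$(b,n)$ is absorbed. By (ii) the orbit contains a final number, contrary to
the hypothesis.
\end{proof}

\begin{proposition}\label{prop:ocn}
The process $\mathcal N_g$ is weakly regular if and only if $g$ halts.
\end{proposition}
\begin{proof}
One direction is Lemma~\ref{lem:ocn-halt}. For the other, note that every
$n\in\N$ is the type of a reachable configuration: by \eqref{eq:offers} the hub
leads to some type $\langle m,n\rangle$, which has the link $(b,n)$. If $g$
does not halt, distinct numbers are not weakly bisimilar, by
Lemma~\ref{lem:ocn-run}(i).
\end{proof}

\subsection{Context-free processes}\label{sec:bpa}

The net $\mathcal N_g$ uses its control states to read one counter as two
different numbers. This is not available in a context-free system. Instead,
we store the whole history of the orbit on the stack, and let the hub absorb
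every letter that would extend this history incorrectly.

\paragraph{The system}
Let $V\defeq\{A,B\}\cup\{Y_r\mid r\in R\}$ and $E\defeq B\{A,B\}^*$, and write
$A^{<m}$ for $\{A^l\mid 0\leq l<m\}$. We need the following regular languages
over $V$, where again $0\leq r<P$:
\begin{align*}
F&\defeq\bigcup_{r\notin R}B\,(A^P)^*A^rE,\\
L_a&\defeq\{A,\varepsilon,B\}\cup F\cup\bigcup_{r\in R}A^{s_r}Y_rA^rE,\\
L_b&\defeq\{A\}\cup F\cup\bigcup_{r\in R}
\bigl(A^{<s_r}Y_rA^rE\ \cup\ A^{<q_r}Y_r(A^P)^+A^rE\bigr).
\end{align*}
Take a complete deterministic finite automaton that reads words over $V$ from
right to left, and has sets of states $D_a$ and $D_b$ recognising $L_a$ and
$L_b$. Let $d_0$ be its initial state, and write $X\cdot d$ for the successor
of state $d$ on letter $X$.

The system has the variables of $V$, a variable $Z$, and a variable $G_d$ for
each state $d$. Every $X\in V\cup\{Z\}$ has the rule $X\step{\ask}G_{d_0}Z$.
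We write $X\link{\sigma}\gamma$ for the three rules
\[
X\step{\ask}U,\qquad U\step{\sigma}\gamma,\qquad U\step{\tau}G_{d_0}Z,
\]
where $U$ is a fresh variable. The remaining rules are
\begin{gather*}
A\link{a}\varepsilon,\qquad B\link{b}\varepsilon,\qquad
Y_r\link{b}\varepsilon,\qquad Y_r\link{a}A^{q_r-1}Y_rA^P,\qquad
Z\link{c}Z,\\
G_d\step{\tau}G_{X\cdot d}X\quad(X\in V),\qquad
G_d\step{\tau}G_{d_0}Z,\qquad
G_d\step{\sigma}\varepsilon\quad(\sigma\in\{a,b\},\ d\in D_\sigma).
\end{gather*}
Let $\mathcal B_g$ be the process with initial configuration $G_{d_0}Z$. Note
that every silent rule replaces one variable by two.

Let $U_Z$ be the fresh variable of $Z\link{c}Z$. Every rule for $Z$ or $U_Z$
has $Z$ or $U_Z$ on its right-hand side. So every reachable configuration
contains one of them, and whatever lies to the right of the leftmost
occurrence is never exposed. Deleting that part preserves strong
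bisimilarity, and we do so after every transition. The reachable
configurations then lie in the hub system whose states are as follows.
\begin{itemize}
\item The stable states are the words $\gamma Z$ with $\gamma\in V^*$.
\item The probes are $U_Z$ and the words $U\gamma Z$, where $U\neq U_Z$ is
fresh and $\gamma\in V^*$.
\item The hub consists of the words $G_d\gamma Z$, where $\gamma\in V^*$ and
$d$ is the state reached on $\gamma$.
\end{itemize}
The hub is silently connected, since each hub state can move to $G_{d_0}Z$ and
then push any $\gamma$. The offers are the pairs $(\sigma,\gamma Z)$ with
$\sigma\in\{a,b\}$ and $\gamma\in L_\sigma$.

\paragraph{Positions in the history}
The \emph{history} of $g$ is the word
\[
w=w_1w_2w_3\dots\defeq b\,a^{n_0}\,b\,a^{n_1}\,b\,a^{n_2}\,b\cdots .
\]
If $g$ halts at $n_T$, it is finite and ends with $a^{n_T}b$. Otherwise it is
infinite. A \emph{position} is the length of a finite prefix of $w$. Let $\Pi$
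be the set of positions together with an extra element $\dead$. The letters
$a$ and $b$ act on $\Pi$ by
\[
\sigma\cdot y\defeq
\begin{cases}
y+1&\text{if $y$ and $y+1$ are positions and }w_{y+1}=\sigma,\\
\dead&\text{otherwise.}
\end{cases}
\]
Words act letter by letter, rightmost letter first. For each $y\in\Pi$ there is
at most one $m$ with $ba^m\cdot y\neq\dead$. We can therefore define maps
$\sem X\colon\Pi\to\Pi$ for $X\in V$ by
\[
\sem A(y)\defeq a\cdot y,\qquad\sem B(y)\defeq b\cdot y,\qquad
\sem{Y_r}(y)\defeq
\begin{cases}
a^{q_rk}\,b\,a^{Pk}\cdot y&\text{if }ba^{Pk}\cdot y\neq\dead,\\
\dead&\text{if there is no such }k.
\end{cases}
\]
Put $\sem{X_1\dots X_m}\defeq\sem{X_1}\circ\dots\circ\sem{X_m}$. Our candidate
for a consistent map is
\[
i(\gamma Z)\defeq\sem\gamma(0).
\]

\begin{lemma}\label{lem:gamma}
$\Gamma_i=\{(\sigma,y)\in\{a,b\}\times\Pi\mid\sigma\cdot y=\dead\}$.
\end{lemma}
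\begin{proof}
Both $L_a$ and $L_b$ contain $A$, and $\sem A(0)=\dead$. So $(a,\dead)$ and
$(b,\dead)$ belong to $\Gamma_i$. For a language $L$ let
$\val(L)\defeq\{\sem\gamma(0)\mid\gamma\in L\}\setminus\{\dead\}$. It remains
to show that $\val(L_\sigma)$ is the set of positions not followed by
$\sigma$.

Put $e_0\defeq1$, and $e_{t+1}\defeq e_t+n_t+1$ whenever $n_t$ is defined.
These are the positions just after an occurrence of $b$, so they form
$\val(E)$. Since $n_0=0$, the positions are of the following three kinds,
where $t$ ranges over the indices for which $n_{t+1}$ is defined:
\begin{itemize}
\item those followed by $b$, namely $0$, $1$ and the $e_{t+1}+n_{t+1}$;
\item those followed by $a$, namely the $e_{t+1}+l$ with $0\leq l<n_{t+1}$;
\item the last position $e_{T+1}$, if $g$ halts at $n_T$.
\end{itemize}

Let $e\in\val(E)$. Then $ba^m\cdot e\neq\dead$ if and only if $e=e_t$ and
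$m=n_t$ for some $t$, and in that case $ba^m\cdot e=e_{t+1}$. This has two
consequences. First, $\val(F)$ is $\{e_{T+1}\}$ if $g$ halts at $n_T$, and is
empty otherwise. Second, for $r\in R$ and $m\geq0$, the value
$\sem{Y_rA^{Pm+r}}(e)$ is $\dead$ unless $e=e_t$ and $n_t=Pk+r$ with $k\geq m$.
In the latter case
\[
n_{t+1}=q_rk+s_r\qquad\text{and}\qquad
\sem{Y_rA^{Pm+r}}(e_t)=e_{t+1}+q_r(k-m).
\]

Now consider a non-final $n_t=Pk+r$. From $e_t$, the language
$A^{s_r}Y_rA^rE$ yields the single position $e_{t+1}+n_{t+1}$. The language
$A^{<s_r}Y_rA^rE$ yields the positions $e_{t+1}+l$ with $q_rk\leq l<n_{t+1}$.
The language $A^{<q_r}Y_r(A^P)^+A^rE$ yields those with $0\leq l<q_rk$. By the
previous paragraph, these languages yield no other positions. Finally,
$\varepsilon$ and $B$ yield $0$ and $1$. Thus $\val(L_a)$ consists of the
positions of the first and third kinds, and $\val(L_b)$ of those of the second
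and third kinds.
\end{proof}

\begin{lemma}\label{lem:res}
The map $i$ is consistent. More precisely, for every stable state $x$,
\[
\res_i(x)=
\begin{cases}
\{(c,0)\}&\text{if }i(x)=0,\\
\{(w_y,y-1)\}&\text{if $i(x)$ is a position }y>0,\\
\emptyset&\text{if }i(x)=\dead,
\end{cases}
\]
and $i(x)=0$ only for $x=Z$.
\end{lemma}
\begin{proof}
We first show that, for all $X\in V$ and $y\in\Pi$,
\begin{equation}\label{eq:unfold}
\{\sigma\cdot\sem{\gamma'}(y)\mid X\link{\sigma}\gamma'\}\setminus\{\dead\}
=\{\sem X(y)\}\setminus\{\dead\}.
\end{equation}
This is clear for $A$ and $B$. For $Y_r$, the two values on the left are
$b\cdot y$ and $a^{q_r}\cdot\sem{Y_r}(a^P\cdot y)$. If $b\cdot y\neq\dead$, the
first is $\sem{Y_r}(y)$, and the second is $\dead$ because $a^P\cdot y=\dead$.
If $b\cdot y=\dead$, the second is $\sem{Y_r}(y)$, because
$ba^{P(k+1)}\cdot y=ba^{Pk}\cdot(a^P\cdot y)$ for all $k\geq0$.

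Now let $x=X\gamma Z$ with $X\in V$. Its links are the pairs
$(\sigma,\gamma'\gamma Z)$ with $X\link{\sigma}\gamma'$. By
Lemma~\ref{lem:gamma}, $\res_i(x)$ consists of those images $(\sigma,y')$ of
links for which $\sigma\cdot y'\neq\dead$. Apply \eqref{eq:unfold} to
$\sem\gamma(0)$. If $i(x)=\dead$, there is no such pair. If $i(x)$ is a
position $y$, there is at least one, and each satisfies $\sigma\cdot y'=y$.
This forces $y>0$ and $(\sigma,y')=(w_y,y-1)$. The remaining stable state is
$Z$, whose only link is $(c,Z)$.
\end{proof}

\paragraph{Weak regularity}
It remains to see that weak bisimilarity identifies no more than $i$ does.

\begin{lemma}\label{lem:minimal}
If $x\approx x'$ are stable and $i(x)$ is a position, then $i(x')=i(x)$.
\end{lemma}
\begin{proof}
We use induction on $y=i(x)$. By Theorem~\ref{thm:complete},
$\res_j(x)=\res_j(x')$. If $y=0$ then $x=Z$. So $x'$ has a link labelled $c$,
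and hence $x'=Z$.

Let $y>0$. By Lemma~\ref{lem:res}, $x$ has a link $(w_y,z)$ with $i(z)=y-1$,
and $(w_y,y-1)\notin\Gamma_i$. By the induction hypothesis, every stable state
weakly bisimilar to $z$ has value $y-1$ under $i$. Therefore $(w_y,z)$ is not
absorbed, and $(w_y,j(z))\in\res_j(x)=\res_j(x')$. So $x'$ has a link
$(w_y,z')$ with $z'\approx z$, and again $i(z')=y-1$. It follows that
$(w_y,y-1)\in\res_i(x')$, and Lemma~\ref{lem:res} gives $i(x')=y$.
\end{proof}

\begin{proposition}\label{prop:bpa}
The process $\mathcal B_g$ is weakly regular if and only if $g$ halts.
\end{proposition}
\begin{proof}
If $g$ halts then $\Pi$ is finite, and we conclude by Lemma~\ref{lem:res} and
Corollary~\ref{cor:finite}. Otherwise there are infinitely many positions. For
each position $y$, one of $a\cdot y$ and $b\cdot y$ is $\dead$. By
Lemma~\ref{lem:gamma}, $y=i(x)$ for the target $x$ of some offer, and this $x$
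is reachable. By Lemma~\ref{lem:minimal}, distinct positions give distinct
$\approx$-classes.
\end{proof}

\subsection{Pushdown processes}

We can now state the main result. For the upper bound we use the fact that
weak bisimilarity between a pushdown process and a state of a finite LTS is
decidable \cite{jkm}.

\begin{theorem}\label{thm:main}
Weak regularity of pushdown processes is $\Sigma^0_1$-complete. The same holds
for each of the following subclasses:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item one-counter nets;
\item context-free processes in which every silent rule lengthens the stack;
\item normed pushdown processes.
\end{enumerate}
In each class, regularity is undecidable for every equivalence between
branching and weak bisimilarity.
\end{theorem}
\begin{proof}
Weak regularity is in $\Sigma^0_1$, since we can enumerate the finite LTSs and
compare each of their states with the given process. Hardness for (a) and (b)
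follows from Lemma~\ref{lem:collatz} and Propositions~\ref{prop:ocn}
and~\ref{prop:bpa}. On the reachable configurations of $\mathcal N_g$ and
$\mathcal B_g$, all equivalences between $\approx_b$ and $\approx$ coincide by
Theorem~\ref{thm:complete}. This proves the last claim for (a) and (b).

For (c), view $\mathcal N_g$ as a pushdown process with configurations
$uI^kZ$, and add the rule $hZ\step{\mathit{end}}h$ for a new visible action
$\mathit{end}$. This adds a single transition, from $(h,0)$ to a deadlocked
configuration with empty stack. Every old configuration can reach $(h,0)$, so
the new process is normed. The deadlocked configuration is alone in its
$\approx$-class, as it is the only one without visible weak transitions.

Since $\mathit{end}$ is new, weak bisimilarity of the new system restricts to
a weak bisimulation of the old one. This restriction is thus contained in
$\ker\hj$. Conversely, $\ker\hj$ is still a branching bisimulation, because
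every state of value $\bot$ silently reaches $(h,0)$ and can thereby match the
new transition. So on the old configurations both $\approx$ and $\approx_b$
still equal $\ker\hj$, and (c) follows from Proposition~\ref{prop:ocn}.
\end{proof}

In particular, weak and branching regularity are undecidable for Petri nets
with one unbounded place, and for the process algebra PA, which contains BPA.

\begin{corollary}
In none of the classes \textnormal{(a)--(c)} is the number of reachable
$\approx$-classes of a weakly regular process bounded by a computable function
of its size.
\end{corollary}
\begin{proof}
Such a bound would leave finitely many finite LTSs to compare with a given
process. Weak regularity would then be decidable by \cite{jkm}.
\end{proof}

\subsection{Weighted systems}

The result carries over to the weighted systems of \cite{bmp}. Let $W$ be a
positively ordered, $\omega$-complete and $\omega$-continuous semiring with
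binary joins and $0\neq1$, for instance $\N\cup\{\infty\}$ or $[0,\infty]$. A
$W$-weighted system assigns a weight $\alpha(x)(\sigma,x')$ to each transition.
Its saturation along $i$ is the least solution of
\begin{align*}
\xi(x)(\tau,y)&=[i(x)=y]\vee
  \textstyle\sum_{x'}\alpha(x)(\tau,x')\cdot\xi(x')(\tau,y),\\
\xi(x)(\sigma,y)&=
  \textstyle\sum_{x'}\alpha(x)(\tau,x')\cdot\xi(x')(\sigma,y)
  +\sum_{x'}\alpha(x)(\sigma,x')\cdot\xi(x')(\tau,y),
\end{align*}
where $\sigma$ is visible and the bracket denotes $1$ or $0$. As before, $i$ is
a weak behavioural morphism if the saturation factors through $i$. A process
is weakly regular if its reachable part has such a morphism into a finite
set.

\begin{proposition}
For every such $W$, weak regularity of $W$-weighted one-counter nets is
undecidable.
\end{proposition}
\begin{proof}
Let $\top\defeq\sum_{n\in\N}1$. Then $\top\geq1$. By continuity,
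$\top\cdot\top=\top$, and every non-empty countable sum of copies of $\top$
equals $\top$. Give each transition of $\mathcal N_g$ the weight $\top$.
Iterating the equations shows that, for any $i$, the weight of $(\sigma,y)$ at
$x$ in the saturation is
\begin{itemize}
\item $\top$, if a non-empty path witnesses $x\weak{\sigma}x'$ for some $x'$
with $i(x')=y$;
\item $1$, if only the empty path does;
\item $0$, if no path does.
\end{itemize}
The support of the weighted saturation is therefore \eqref{eq:paths}. Hence
every weighted weak behavioural morphism is also an unweighted one.

Conversely, take $i=\hj$. Non-empty silent paths end in the hub, and in
$\mathcal N_g$ every state of value $\bot$ has such a path. So the second case
occurs exactly when $\sigma=\tau$ and $y=\hj(x)\neq\bot$. The weights at $x$
are thus determined by their support and by $\hj(x)$, and $\hj$ is a weighted
weak behavioural morphism. It follows that the weighted process is weakly
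regular if and only if $\mathcal N_g$ is.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

We have shown that weak and branching regularity are undecidable for pushdown
processes, and already for one-counter nets and for context-free processes.
Strong regularity is decidable in all three classes. The difference is caused
by a single silently connected component. Saturating along a candidate
quotient turns this component into one set of moves, and both reductions then
come down to computing residuals.

\paragraph{Related work}
The closest work is that of Jan\v{c}ar \cite{jancar20} and of G\"oller and
Parys \cite{gp20,gp23}. Theorem~\ref{thm:main} shows that the determinism
assumption on silent moves in \cite{gp23} cannot be dropped. It raises Mayr's
\textsc{ExpTime} lower bound for context-free processes \cite{mayr05} to
undecidability. It also sharpens the theorem of Jan\v{c}ar and Esparza on Petri
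nets \cite{je96} to one unbounded place. Branching regularity is decidable for
\emph{normed} context-free processes \cite{fu}, so for branching bisimilarity
one cannot require normedness and a single control state together.

Saturation along a map and weak behavioural morphisms are taken from
\cite{bmp}; related recursive equations appear in \cite{goncharov}. For LTSs
they describe Milner's weak bisimilarity, and we use this way of verifying a
quotient rather than the categorical results of \cite{bmp}. The fact that a
probe with an offered move behaves like the hub is a case of Milner's law
$x+\tau.x=\tau.x$ \cite{milner}.

Several devices in our reductions are also known. Generating stack contents
silently, and comparing linear functions of counter values by counting down
at different speeds, are familiar from undecidability proofs for equivalence
checking \cite{srba02,mayr03,js08,yin}. Relating consecutive blocks of a
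history by a linear grammar is a classical technique of language theory
\cite{hartmanis}. What we add is the feedback between absorption and
identification, through which the processes that represent numbers or
histories are themselves cut off by the computation they support.

\paragraph{Final remarks and open questions}
Both hubs need silent moves that push. Our method therefore says nothing about
pushdown systems whose silent moves may branch but always pop. It does not
cover weak regularity of normed context-free processes either, because
$\mathcal B_g$ hides old stack contents under a variable that never terminates.
Finally, absorption requires that duplicating a move of the hub has no
effect. This fails for probabilities, so fully-probabilistic pushdown systems
need a different argument.

\end{document}
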